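\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand{\cf}{{\it cf.} }
\newcommand{\ie}{{\it i.e.} }
\newcommand{\un}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\chap}[1]{\bigskip\begin{center}\large\bf #1\end{center}\medskip}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
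\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exs}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\begin{document}

\title[Slope filtrations in positive characteristic]{Slope filtrations and tensor products in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Andr\'e, slope filtrations correspond bijectively to slope functions. We study how this correspondence behaves under tensor operations in an arbitrary quasi-tannakian category of characteristic $p>0$. For a determinantal slope function, $M_1\otimes\cdots\otimes M_m$ is semistable as soon as the $t$-th Frobenius twists of the $M_i$ are semistable and $\sum(\rk M_i-1)<p^{t+1}$. This is a case of an inequality of Newton polygons, valid for all representations of height less than $p^{t+1}$. The bound is optimal for every $p$ and $t$.

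We deduce that the $\otimes$-multiplicative slope filtrations are exactly the determinantal ones for which the Frobenius twist preserves semistability.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{} The main theorem of Andr\'e's paper \cite[4.2.3]{A} identifies slope filtrations on a proto-abelian category with slope functions. On a quasi-tannakian category $\sC$, it attaches a slope filtration to every non-decreasing homomorphism $\delta:\Pic\sC\to\La$, through the formula $\deg M=\delta(\det M)$. Such filtrations are called {\it determinantal}. Here $\La$ is any totally ordered, uniquely divisible abelian group.

The theorem does not say which slope functions give {\it $\otimes$-multiplicative} filtrations, \ie those for which tensor products of semistable objects are semistable and slopes add up. This question is raised in \cite[\S 9.2]{A} in characteristic zero, the only case in which tensor products are treated there. In characteristic $p$, a determinantal filtration need not be $\otimes$-multiplicative, as vector bundles on curves already show \cite{G}.

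We extend the tensor formalism to characteristic $p$, with no additional axiom, and we measure this failure by means of Frobenius twists.

\subsection{}\label{intro2} Let $\sC$ be a quasi-tannakian category of characteristic $p>0$ with a determinantal slope filtration. Let $M=(M_1,\dots,M_m)$ be a family of objects of ranks $n_1,\dots,n_m\geq1$. Every representation $R$ of $G=\prod GL_{n_i}$ over $\F_p$ gives rise to an object $R(M)$ (\cf \ref{assoc}). Examples are tensor products, exterior and symmetric powers, and the Frobenius twists $M_i^{(t)}$. The {\it height} of $R$ is
$$\hgt R=\max_\chi\ \sum_i\sum_{j<l}|\chi_{ij}-\chi_{il}|,$$
where $\chi=(\chi_{ij})$ runs over the weights of $R$.

\begin{thmA} Let $\nu=(\nu_{ij})$ be the family of breaks of the $M_i^{(t)}$, counted with multiplicity and divided by $p^t$. If $\hgt R<p^{t+1}$, the Newton polygon of $R(M)$ lies below the concave polygon whose slopes are the $\langle\chi,\nu\rangle$, where $\chi$ runs over the weights of $R$ with multiplicity. The two polygons have the same end-points.

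In particular, if the $M_i^{(t)}$ are semistable and
\begin{equation}\label{bound}\sum_i\,(n_i-1)<p^{t+1},\end{equation}
then $M_1\otimes\cdots\otimes M_m$ is semistable.
\end{thmA}

Likewise, $\bigwedge^dM_1$ is then semistable if $d(n_1-d)<p^{t+1}$, and $S^dM_1$ if $d(n_1-1)<p^{t+1}$. The statement proved below ({\it theorem} \ref{main}) allows a different twist for each $M_i$. It yields the tensor counterpart of Andr\'e's bijection.

\begin{thmB} Restricting the degree to $\Pic\sC$ gives a bijection between $\otimes$-multiplicative slope filtrations on $\sC$ and non-decreasing homomorphisms $\delta:\Pic\sC\to\La$ for which $N\mapsto N^{(1)}$ preserves semistability.
\end{thmB}

For an arbitrary $\delta$, multiplicativity is recovered after finitely many twists. The normalized breaks of $N^{(t)}$ are independent of $t\gg0$, and these limiting breaks are compatible with every $R$ (\ref{stab}, \ref{compat}).

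\subsection{} The bound $p^{t+1}$ cannot be raised, for any $p$ or $t$. More precisely, \eqref{bound} is the exact condition on the ranks when $t=0$ (and at least two $n_i$ exceed $1$), and also for every $t$ when all $n_i\leq p$ (\ref{exact}). Even for two factors, no fixed number of twists suffices for all ranks (\ref{two}). We do not determine the exact condition on an individual tuple of ranks when $t\geq1$ and some $n_i>p$.

\subsection{} For bundles on projective varieties, the two extreme cases of the semistability statement are classical. Ramanan and Ramanathan \cite{RR} assume that all Frobenius pull-backs are semistable. The case $t=0$ is the low height theorem of Ilangovan, Mehta and Parameswaran \cite{IMP}, whose bound is that of the semisimplicity theorems of Serre and Deligne \cite{Se}\cite{D2}. It has been extended to Hitchin pairs by Balaji and Parameswaran \cite{BP}, and to parabolic $\la$-connections by Sheng and Wang \cite{SW}.

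Between these extremes, Coiai and Holla \cite{CH} proved that finitely many pull-backs suffice for a given representation. Gurjar and Mehta \cite{GM} gave an explicit number, see also \cite{Li}. The papers \cite{RR}\cite{IMP}\cite{CH}\cite{GM} allow any reductive structure group, whereas we only consider products of linear groups. To our knowledge, the bound $\hgt R<p^{t+1}$ is new for $t\geq1$ even for vector bundles on a curve, and the case $t=0$ is new for general categories.

In the abstract setting, Cornut \cite{C} has given a sufficient condition for $\otimes$-multiplicativity in terms of buildings. The non-additive problem of hermitian lattices, recently solved by Chen and Yuan \cite{CY}, is not considered here.

\subsection{} As in \cite{RR}, the degree of a subobject $W\subset R(M)$ is estimated through an instability filtration of Kempf. The method of \cite{CH}\cite{GM} is to bound the inseparability of the Kempf filtration of $W$. We do not attempt this. Instead, we first degenerate the $M_i$ along real filtrations which satisfy a Griffiths transversality condition for Taylor expansions with exponents in $\mathbb Z[1/p]$.

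We construct such filtrations with gaps at most $p^{-t-1}$, and with graded objects no more unstable than the $M_i^{(t)}$ ({\it theorem} \ref{exist}). The induced filtration of $R(M)$ then has width less than $1$. This forces the Taylor operators to preserve $\gr W$, hence its Kempf filtration, and that is enough to conclude.

The construction is modelled on Langton's semistable reduction \cite{Lt} and on Simpson's gr-semistable filtrations of connections \cite{Si} (\cf \cite{LSZ}\cite{La2} in characteristic $p$). Simpson's filtrations were applied to tensor products in \cite{SW}.

\smallskip We use the terminology of \cite{A}. All filtrations are decreasing, left continuous, separated and exhaustive. Representations are finite-dimensional representations of group schemes.

\chap{I. Slopes in characteristic $p$.}

\section{Quasi-tannakian categories.}\label{s1}

\subsection{Fibres.} Let $k_0$ be a field of characteristic $p>0$. We keep the axioms of \cite[7.1.1]{A}.

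\begin{defn} A {\it quasi-tannakian category} over $k_0$ is an essentially small, $k_0$-linear, quasi-abelian, rigid symmetric monoidal category $\sC$ with $\End\un=k_0$, which admits a faithful exact $k_0$-linear $\otimes$-functor $\omega$ to finite-dimensional vector spaces over an extension $k$ of $k_0$.
\end{defn}

We fix $\omega$, with $k$ algebraically closed. We call $\omega M$ the {\it fibre} of $M$ and set $\rk M=\dim\omega M$. A linear map $\omega M\to\omega N$ is {\it regular} if it comes from a morphism of $\sC$.

\begin{exs} Vector bundles, or Higgs bundles, on a smooth geometrically connected projective curve form a quasi-tannakian category, with $\omega$ the geometric generic fibre. So do torsionfree sheaves modulo codimension two on a normal projective variety over an algebraically closed field (\cf \cite[\S 11.2]{A}), vector spaces with several filtrations defined over an extension of $k_0$, and representations of any affine group scheme, reduced or not.
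\end{exs}

\begin{lemma}\label{basic}\begin{enumerate}
\item $\otimes$ preserves kernels and cokernels in each variable, and objects of rank one are invertible.
\item $\omega$ preserves kernels and cokernels.
\item If $\phi:\omega M\to\omega N$ is linear and $\phi\otimes id_S$ is regular for some object $S\neq0$, then $\phi$ is regular.
\end{enumerate}\end{lemma}

\begin{proof} (1) By rigidity, $M\otimes-$ has adjoints on both sides. In rank one, evaluation and coevaluation are mutually inverse on fibres, hence in $\sC$.

(2) Any morphism is the composite of a strict epi, an epi-monic and a strict monic. By exactness of $\omega$ and duality, it is enough to show that a monic $f:M\to N$ is injective on fibres. Assume that $\omega f$ has rank $r<\rk M$. The formula
$$x_0\otimes\cdots\otimes x_r\otimes\xi_1\otimes\cdots\otimes\xi_r\ \mapsto\sum_{\pi\in\mathfrak S_{r+1}}{\rm sgn}(\pi)\prod_{j=1}^r\xi_j(fx_{\pi(j)})\cdot x_{\pi(0)}$$
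defines a regular map $c:M^{\otimes(r+1)}\otimes(N^\vee)^{\otimes r}\to M$. One has $fc=0$ because $\bigwedge^{r+1}\omega f=0$. But $c\neq0$: take $x_0\neq0$ in the kernel of $\omega f$, and $(\xi_j(fx_l))_{1\leq j,l\leq r}$ the identity matrix. This is a contradiction.

(3) Let $I$ be the coimage of $ev:S^\vee\otimes S\to\un$ and let $b:I\to\un$ be the induced monic. The map $S^\vee\otimes S\to M^\vee\otimes N$, $x\mapsto ev(x)\phi$, is regular by assumption, and it factors through $I$. So it suffices to see that $b$ is invertible.

Since $ev\otimes id_S$ is a split epi, $b\otimes id_S$ is invertible. Hence so is $b\otimes id_{S^{\otimes n}}$, where $n=\rk S$. By (1), so is $b\otimes id_D$, where $D$ is the image of the antisymmetrizer of $S^{\otimes n}$. As $D$ has rank one, $b$ is invertible.
\end{proof}

A morphism factors through a strict subobject as soon as it does on fibres. We therefore identify strict subobjects of $M$ with subspaces of $\omega M$. By (2), these subspaces are stable under sums and intersections.

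\subsection{Recognizing strict subobjects.}

\begin{lemma}\label{groupoid} There exist a commutative ring $B\neq0$, homomorphisms $\alpha,\beta:k\to B$, and an isomorphism of $\otimes$-functors $g:\alpha^*\omega\to\beta^*\omega$, such that a subspace $A\subset\omega M$ is a strict subobject if and only if $g_M(\alpha^*A)=\beta^*A$.
\end{lemma}

\begin{proof} Call a linear map $\phi:\omega M\to\omega N$ {\it rational} if $b\otimes\phi$ is regular for some non-zero $b:L\to\un$ with $\rk L=1$. Rational maps are stable under sums, composition and tensor products. They define a rigid symmetric monoidal category $\sT$ with the same objects as $\sC$.

Let $f:M\to N$ be epi-monic in $\sC$. The kernel $L$ of
$$(N^\vee\otimes M)\oplus\un\to N^\vee\otimes N,\qquad(\psi,x)\mapsto f\psi-x\cdot id,$$
has rank one, and its two projections show that $(\omega f)^{-1}$ is rational. Every rational map is a regular map composed with the inverse of an epi-monic. Hence bijective rational maps are invertible in $\sT$.

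By \ref{basic} (1), kernels and cokernels in $\sC$ remain so in $\sT$. It follows that $\sT$ is abelian, that $k_1=\End_\sT\un$ is a field, and that $\sT$ is tannakian over $k_1$ with fibre functor $\omega$. A rational map $M\to N$ has the same kernel as a regular map $M\to L^\vee\otimes N$. So the subobjects in $\sT$ are the strict subobjects in $\sC$.

By \cite[1.12]{D1}, $\omega$ identifies $\sT$ with the category of representations of the affine groupoid $\operatorname{Spec}B=\underline{\rm Aut}^\otimes_{k_1}(\omega)$ over $\operatorname{Spec}k$. Take for $\alpha,\beta$ its source and target, and for $g$ the universal isomorphism.
\end{proof}

\subsection{Associated objects.} Let $M=(M_i)$ and $G$ be as in \ref{intro2}, and let $V_i$ be the standard representation of the $i$-th factor of $G$. We choose bases of the $\omega M_i$. Then $g$ defines a point of $G(B)$, still denoted by $g$.

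Let $\sY$ be the class of finite direct sums of tensor products of the $V_i$ and $V_i^\vee$. For $Y\in\sY$ there is an obvious object $Y(M)$, with fibre $Y_k$. To pass to other representations we use Steinberg modules as splitting objects, a device familiar from \cite{CEH}.

\begin{lemma}\label{steinberg} Given finitely many short exact sequences of representations of $G$, there is a non-zero direct summand $S$ of a member of $\sY$ such that all of them split after tensoring with $S$.
\end{lemma}

\begin{proof} Let $S$ be the Steinberg module whose highest weight $\la$ has components $(p^e-1)(n_i-1,\dots,1,0)$. It is simple, it is induced from $\la$, and it is self-dual up to a character \cite[II.3.18]{J}. In particular it is the indecomposable tilting module of highest weight $\la$. The components of $\la$ are $p$-regular partitions, so $S$ is a direct summand of a product of tensor powers of the $V_i$ \cite[4.2]{E}.

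Let $X$ be a representation. For $e\gg0$, $\la+\chi$ is dominant for all weights $\chi$ of $X$ and $X^\vee$. By the tensor identity and Kempf's vanishing theorem, $S\otimes X$ and its dual then have good filtrations. There are no non-split extensions between modules with this property \cite[II.4.13]{J}.
\end{proof}

\begin{prop}\label{assoc} The rule $Y\mapsto Y(M)$ extends to an exact $\otimes$-functor $R\mapsto R(M)$ from representations of $G$ over $\F_p$ to $\sC$, with $\omega R(M)=R_k$.
\end{prop}

\begin{proof} By the first fundamental theorem of invariant theory \cite{DP}, $G$-morphisms between members of $\sY$ are built from permutations, evaluations and coevaluations. They are therefore regular.

Any $R$ is a subquotient of some $Y\in\sY$. By \ref{steinberg}, $R\otimes S$ is a direct summand of $Y\otimes S$ for a suitable $S$. Since $R\subset R\otimes S\otimes S^\vee$, we may in fact assume that $R\subset Y$. By \ref{groupoid}, $R_k$ is a strict subobject of $Y(M)$. We call it $R(M)$.

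Let $\phi:R\to R'$ be a $G$-morphism, with $R\subset Y$ and $R'\subset Y'$. Choose a non-zero summand $S$ of some $Z\in\sY$ such that $R\otimes S$ is a summand of $Y\otimes S$. Then $\phi\otimes id_S$ extends to a $G$-morphism $Y\otimes Z\to Y'\otimes Z$, hence is regular. By \ref{basic} (3), $\phi$ is regular.

We thus get a functor which does not depend on the chosen embeddings. It is a $\otimes$-functor by \ref{basic} (1). It sends injections to strict monics by construction, and surjections to strict epis by duality.
\end{proof}

The construction is transitive: $R'(R_1(M),\dots,R_l(M))$ is the object associated with the composite representation. Indeed, if $R'\subset Y'$, both are strict subobjects of $Y'(R_1(M),\dots,R_l(M))$ with the same fibre.

For a single object $N$ we get in particular $\bigwedge^rN$ (the image of the antisymmetrizer), $\det N$, and the symmetric tensors $\Gamma^rN\subset N^{\otimes r}$. The {\it Frobenius twist} $N^{(t)}$ is associated with the representation $(x_{jl})\mapsto(x_{jl}^{p^t})$. Its fibre is the base change of $\omega N$ by the $t$-th power of the Frobenius of $k$. For vector bundles, it is the pull-back by the $t$-th power of the absolute Frobenius. Transitivity gives
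$$R(M)^{(t)}\cong R(M^{(t)}),\qquad\det N^{(t)}\cong(\det N)^{\otimes p^t}.$$

Let $F=(F_i)$ be a family of filtrations of the $\omega M_i$, indexed by $\R$ or by $\La$. Choose adapted bases, and let $a=(a_{ij})$ be the degrees of the basis vectors. We filter $R_k$ by giving the degree $\langle\chi,a\rangle$ to the weight space of $\chi$. This does not depend on the adapted bases.

\begin{lemma}\label{graded} If the steps of the $F_i$ are strict subobjects, so are the steps of the filtration of $R(M)$. The natural identification of fibres is then an isomorphism $\gr R(M)\cong R(\gr M)$.
\end{lemma}

\begin{proof} For two filtered objects $N,N'$, the map
$$\bigoplus_{a+b=c}\gr^aN\otimes\gr^bN'\to\gr^c(N\otimes N')$$
is regular by \ref{basic} (1). So is its inverse, whose components are induced by $F^{\geq c}(N\otimes N')\to(N/F^{>a})\otimes(N'/F^{>b})$. Duality is exact, so the lemma holds for $Y\in\sY$.

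For $R\subset Y$, the filtration of $R_k$ is induced by that of $Y_k$. The regular map $\gr R(M)\to\gr Y(M)=Y(\gr M)$ factors through the strict subobject $R(\gr M)$. Its inverse is the transpose of the corresponding map for $R^\vee$.
\end{proof}

In particular, $\det$ is multiplicative on short exact sequences, and Frobenius twists preserve short exact sequences.

\section{Degrees and Frobenius twists.}

\subsection{Determinantal slope filtrations.} Let $\delta:\Pic\sC\to\La$ be a homomorphism which is {\it non-decreasing}: $\delta(L)\leq\delta(L')$ whenever there is a non-zero morphism $L\to L'$. Set $\deg N=\delta(\det N)$. This is additive on short exact sequences. An epi-monic $N\to N'$ induces a non-zero morphism $\det N\to\det N'$. Hence $\mu=\deg/\rk$ is a slope function, and \cite[4.2.3]{A} provides a slope filtration. We fix $\delta$ from now on.

We write $\nu(N)$ for the decreasing list of the breaks of $N$, with multiplicities. For a finite family $x$ in $\La$, let $P_x(r)$ be the sum of its $r$ largest terms. We write $x\preceq y$ if the two families have the same length and the same sum, and $P_x\leq P_y$. For strict subobjects $A,A'$ of $N$ one has
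\begin{gather}
\deg A\leq P_{\nu(N)}(\rk A),\label{polygon}\\
\deg A+\deg A'\leq\deg(A\cap A')+\deg(A+A').\label{super}
\end{gather}
The first inequality follows by intersecting $A$ with the slope filtration. The second holds because $A/(A\cap A')\to(A+A')/A'$ is epi-monic. A function satisfying \eqref{super} is called {\it supermodular}.

\subsection{Levels.} Let $\sL_t(N)$ be the set of subspaces $A\subset\omega N$ whose twist $A^{(t)}$ is a strict subobject of $N^{(t)}$. These lattices of subspaces increase with $t$. Let $\sL_\infty(N)$ be their union. The formula $\deg A=p^{-t}\deg A^{(t)}$, for $t\gg0$, defines a supermodular function on $\sL_\infty(N)$. Set
$$\nu_t(N)=p^{-t}\nu(N^{(t)}).$$
We say that $N$ is {\it strongly semistable} if all the $N^{(t)}$ are semistable. For sheaves, the next statement is due to Langer \cite[2.7]{La1}. The proof adapts \cite[3.3.2]{A}.

\begin{prop}\label{stab} For $t\gg0$, the graded pieces of the slope filtration of $N^{(t)}$ are strongly semistable, and $\nu_t(N)$ takes a constant value $\nu_\infty(N)$.
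\end{prop}

\begin{proof} For $A\subsetneq C$ in $\sL_\infty(N)$, put
$$\mu(A,C)=(\deg C-\deg A)/(\dim C-\dim A).$$
We show by induction on $\dim A'/A$ that $\mu(A,C)$ attains a maximum for $A\subsetneq C\subset A'$. To lighten the notation, take $A=0$.

If $C=A'$ is not a maximum, choose $C_0\subsetneq A'$ maximal with $\mu(0,C_0)>\mu(0,A')$. Then $\mu(C_0,C')<\mu(0,A')$ whenever $C_0\subsetneq C'\subset A'$. Let $\la>\mu(0,A')$ be the maximum of $\mu(0,C)$ for $C\subset C_0$. For any $C\subset A'$,
$$\deg C\leq\deg(C\cap C_0)+\deg(C+C_0)-\deg C_0\leq\la\dim C.$$
This proves the claim.

Starting from $0$ and choosing at each step a maximum of largest dimension, we get a finite flag in $\sL_\infty(N)$. For every $t$ such that it lies in $\sL_t(N)$, its twist has semistable graded pieces of decreasing slopes. It is therefore the flag of the slope filtration of $N^{(t)}$.
\end{proof}

\subsection{Generic frames.} The next lemma interprets levels as fields of definition. It lets us handle non-reduced tannakian groups and imperfect function fields in the same way.

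\begin{lemma}\label{frame} There exist an extension $\Omega$ of $k$, a subfield $E\subset\Omega$ and a point $X\in G(\Omega)$ with the following property. For every $R$, a subspace $W\subset R_k$ is a strict subobject of $R(M)$ if and only if $X\cdot W_\Omega\subset R_\Omega$ is defined over $E$.
\end{lemma}

\begin{proof} Let $X$ be a family of matrices with indeterminate entries, and $\Omega=k(X)$. Let $B'$ be the localization of $B[X]$ at the polynomials which are non-zero modulo every maximal ideal of $B$. The map $B\to B'$ is injective. Extend $\alpha$ and $\beta$ to homomorphisms $\Omega\to B'$ by $\alpha(X)=Xg$ and $\beta(X)=X$. Let $E$ be the subfield on which they agree.

A subspace $U\subset R_\Omega$ is defined over $E$ if and only if $\alpha^*U=\beta^*U$, as one sees on its reduced echelon basis. For $U=X\cdot W_\Omega$, this condition reads $Xg\cdot\alpha^*W=X\cdot\beta^*W$ over $B'$. It is equivalent to $g\cdot\alpha^*W=\beta^*W$ over $B$, and \ref{groupoid} applies.
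\end{proof}

Replace $\Omega$ by its perfect closure, and put $E_t=E^{1/p^t}$, $E_\infty=\bigcup E_t$. Taking for $R$ a twist of $V_i$, we find, for a subspace $A\subset\omega M_i$,
\begin{equation}\label{level}A\in\sL_t(M_i)\iff X\cdot A_\Omega\ \text{ is defined over }E_t.\end{equation}

\subsection{Kempf filtrations.}\label{kempf} We recall the results of Kempf in the form we need. Let $w\neq0$ be a vector in a representation of $G$, with coordinates in a perfect field. For a family $K=(K_i)$ of $\Q$-filtrations of the standard representations, let $m(w,K)$ be the largest $b$ with $w\in K^{\geq b}$. Let $|K|^2=\sum_{i,b}b^2\dim\gr^b_{K_i}$. Then the function
$$K\mapsto m(w,K)-\tfrac12|K|^2$$
attains its maximum at a unique point, the {\it Kempf filtration} of $w$. It commutes with extensions of perfect fields (\cite[3.4, 4.2]{K}, \cite{He}). It is trivial if $w$ is semistable. By uniqueness, it is preserved by every point of $G$, over a perfect field, which preserves the line of $w$.

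Let $K$ be this filtration and $\bar w$ the initial form of $w$. Let $L=\prod_{i,b}GL(\gr^b_{K_i})$, and let $\chi_K=\prod_{i,b}(\det\gr^b_{K_i})^b$, a rational character of $L$. Perturbing $K$ by a small multiple of a cocharacter $y$ of $L$ gives $m(\bar w,y)\leq\langle\chi_K,y\rangle$. By the Hilbert-Mumford criterion and geometric reductivity \cite{Ha}, there is a homogeneous polynomial $f$, of some degree $e>0$, such that
\begin{equation}\label{semiinv}f(\bar w)\neq0,\qquad f(lx)=\chi_K^{e}(l)f(x)\quad(l\in L).\end{equation}
This is the theorem of Ramanan and Ramanathan \cite[1.12]{RR}.

\smallskip We use the following notation. Let $F$ be an $\R$-filtration of a vector space, and let $S=\bigoplus S^a$ be a graded subspace of $\gr_F$. We write $\tilde S^a$ for the inverse image of $S^a$ in $F^{\geq a}$. If $d$ is a function defined on the steps of $F$ and on the $\tilde S^a$, we put
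$$d_F(S)=\sum_a\big(d(\tilde S^a)-d(F^{>a})\big).$$

\begin{prop}\label{ineq} Let $W\subset R(M)$ be a strict subobject of rank $r>0$. Let $F_i$ be $\R$-filtrations of the $\omega M_i$ with steps in $\sL_\infty(M_i)$. Let $K=(K_i)$ be the Kempf filtration, on the spaces $\gr_{F_i}\omega M_i$, of the Pl\"ucker vector of $\gr_FW$.
\begin{enumerate}
\item Each step $S$ of $K_i$ is graded, and $\tilde S^a\in\sL_\infty(M_i)$ for all $a$.
\item Let $\nu_i\in\La^{n_i}$ be decreasing, with sum $\deg M_i$. Assume that
$$\deg_{F_i}(S)\leq P_{\nu_i}(\dim S)$$
for all $i$ and all steps $S$ of $K_i$. Then $\deg W\leq P_{R(\nu)}(r)$, where $R(\nu)$ denotes the family of the $\langle\chi,\nu\rangle$, $\chi$ running over the weights of $R$ with multiplicity.
\end{enumerate}\end{prop}

\begin{proof} We may replace all the data by their $s$-th twists. This is a base change by an automorphism of $k$, and it multiplies degrees by $p^s$. So we may assume that the steps of the $F_i$ are strict subobjects. Put $M'=\gr_FM$. By \ref{graded}, there is an epi-monic from $\gr_FW$ to a strict subobject $W'$ of $R(M')$. Hence $\deg W\leq\deg W'$.

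(1) The grading of $\omega M'$ is given by the action of a torus which preserves $W'$. This torus preserves $K$, so the steps of $K$ are graded.

At every geometric point of $\operatorname{Spec}B$, the isomorphism $g_{M'}$ carries $\alpha^*W'$ to $\beta^*W'$, hence $\alpha^*K$ to $\beta^*K$. For a step $S$ of $K_i$, the matrix of the map $\alpha^*S\to\beta^*(\omega M'_i/S)$ induced by $g$ thus has nilpotent entries. Their $p^s$-th powers vanish for $s\gg0$, and then $S\in\sL_s(M'_i)$ by \ref{groupoid}. After one more twist, each $S$ is a strict subobject of $M'_i$. Then the $S^a$ and $\tilde S^a$ are strict subobjects too, and $\deg S=\deg_{F_i}(S)$.

(2) Put $M''=\gr_KM'$. As before, there is a strict subobject $W''\subset R(M'')$ with fibre $\gr_KW'$, and $\deg W'\leq\deg W''$. The fibre of $\det W''$ is the line of $\bar w$.

Semi-invariants commute with extension of scalars. After choosing bases, we may thus take $f$ in \eqref{semiinv} defined over $\F_p$. It is then a morphism $\Gamma^e(\bigwedge^rR)\to\chi_K^e$ of representations of $L$. Apply \ref{assoc} to the family $(\gr^b_{K_i}M'_i)_{i,b}$. We get a non-zero morphism
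$$(\det W'')^{\otimes e}\to\Gamma^e\big({\textstyle\bigwedge^r}R(M'')\big)\to\bigotimes_{i,b}(\det\gr^b_{K_i}M'_i)^{\otimes eb}.$$
Therefore
$$\deg W\leq\sum_{i,b}b\,\deg\gr^b_{K_i}M'_i\leq\langle\chi_K,\nu\rangle.$$
Here $\chi_K$ is written with decreasing entries, and the second inequality follows from the assumption by summation by parts. Finally, $e\chi_K$ is a weight of $(\bigwedge^rR)^{\otimes e}$. So $\chi_K$ is an average of weights of $\bigwedge^rR$, and $\langle\chi_K,\nu\rangle\leq P_{R(\nu)}(r)$.
\end{proof}

\chap{II. The tensor product theorem.}

\section{Transversal filtrations.}\label{s3}

This section does not involve $\sC$. We fix a field $E$ of characteristic $p$, and write $E_t=E^{1/p^t}$ and $E_\infty=\bigcup E_t$.

\subsection{Taylor operators.} Let $\sO$ be the ring of series $\sum x_\ep u^\ep$ with coefficients in $E_\infty$ and well-ordered support in $\R_{\geq0}$. It is a perfect valuation ring with residue field $E_\infty$.

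Let $\Sigma$ be the set of ring homomorphisms $\sigma:E\to E[[u]]$ which are congruent to the identity modulo $u$. Each $\sigma$ extends uniquely to a homomorphism $E_\infty\to\sO$, which maps $E_s$ into $E_s[[u^{1/p^s}]]$. Write $\sigma(x)=\sum\sigma_\ep(x)u^\ep$. The maps $\sigma_\ep$ are additive, $\sigma_0=id$, and
$$\sigma_\ep(xy)=\sum_{\ep'+\ep''=\ep}\sigma_{\ep'}(x)\sigma_{\ep''}(y).$$
We let $\sigma$ and $\sigma_\ep$ act coordinatewise on $V=E_\infty^n$. {\it From now on, $\ep$ ranges over $[0,1[$.}

\begin{lemma}\label{taylor} Let $A$ be a subspace of $V$.
\begin{enumerate}
\item If $A$ is defined over $E$, it is stable under all the $\sigma_\ep$.
\item If $A$ is not defined over $E_t$, then $\sigma_\ep A\not\subset A$ for some $\sigma\in\Sigma$ and some $\ep\leq p^{-t-1}$.
\end{enumerate}\end{lemma}

\begin{proof} (1) holds because $\sigma_\ep$ kills $E$ for $0<\ep<1$.

(2) Some vector $v$ of the reduced echelon basis of $A$ has a coordinate $x\in E_s\setminus E_{s-1}$, with $s>t$. Then $y=x^{p^s}$ lies in $E\setminus E^p$, so $\partial y\neq0$ for some derivation $\partial$ of $E$. Since $E$ is formally smooth over $\F_p$ \cite[26.9]{M}, the homomorphism $id+u\partial:E\to E[u]/(u^2)$ lifts to some $\sigma\in\Sigma$. For $\ep=p^{-s}$ one has $\sigma_\ep(x)\neq0$. The vector $\sigma_\ep v$ is non-zero and its pivot coordinates vanish, so it is not in $A$.
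\end{proof}

\begin{defn} An $\R$-filtration $F$ of $V$ is {\it transversal} if $\sigma_\ep F^{\geq a}\subset F^{\geq a-\ep}$ for all $\sigma$, $\ep$ and $a$.
\end{defn}

In that case $\sigma_\ep$ induces an endomorphism $\bar\sigma_\ep$ of $\gr_FV$, of degree $-\ep$. By the product rule, it is $E_\infty$-linear. The finite sum $\bar\sigma=\sum_\ep\bar\sigma_\ep$ is a unipotent automorphism of $\gr_FV$.

Concretely, let $(e_j)$ be a basis adapted to $F$, with degrees $a_j$, and write $\sigma_\ep e_j=\sum_lc_{lj}^{\sigma,\ep}e_l$. Then $F$ is transversal if and only if
\begin{equation}\label{matrix}c_{lj}^{\sigma,\ep}\neq0\ \Rightarrow\ a_j-a_l\leq\ep.\end{equation}
The matrix of $\bar\sigma_\ep$ retains the entries for which $a_j-a_l=\ep$.

We call {\it width} of a filtration the difference between its highest and lowest breaks.

\begin{lemma}\label{invariance} Let $F_i$ be transversal filtrations of the $E_\infty^{n_i}$. Assume that the induced filtration of $R_{E_\infty}$ has width $<1$. If $W\subset R_{E_\infty}$ is defined over $E$, then $\gr_FW$ is stable under the point $\bar\sigma\in\prod GL(\gr_{F_i})$, for every $\sigma\in\Sigma$.
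\end{lemma}

\begin{proof} Let $h\in G(E_\infty)$ be the matrix of adapted bases, with degrees $a=(a_{ij})$. Let $u^a$ be the diagonal point of $G$ with entries $u^{a_{ij}}$. Let $c\in G(\sO)$ be obtained from $h^{-1}\sigma(h)$ by deleting the terms of exponent $\geq1$. By \eqref{matrix}, $c'=u^acu^{-a}$ has entries in $\sO$ and reduces to $\bar\sigma$. In particular $c'\in G(\sO)$.

Put $U=h^{-1}W$. Let $w\in U$ be non-zero, with initial form $\bar w$ of degree $b$. Since $R$ is defined over $\F_p$, one has $\sigma(hw)=\sigma(h)\sigma(w)$. Since $W$ is defined over $E$, this vector lies in $W_\sO+uR_\sO$. Hence
$$c\,\sigma(w)\in U_\sO+uR_\sO.$$
Act by $u^a$ and multiply by the scalar $u^{-b}$. The left-hand side becomes $c'\cdot u^{-b}u^a\sigma(w)$, which lies in $R_\sO$ and reduces to $\bar\sigma\bar w$. The image of $uR_\sO$ lies in $R_\sO$ and reduces to $0$, because the width is $<1$. So $\bar\sigma\bar w$ is the reduction of a vector of $R_\sO$ lying in the span of $u^aU$ over the fraction field of $\sO$.

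Let $(w_j)$ be a basis of $U$ adapted to the filtration, with degrees $b_j$. The vectors $u^{-b_j}u^aw_j$ lie in $R_\sO$, and their reductions form a basis of $\gr U$. They therefore form an $\sO$-basis of the intersection of that span with $R_\sO$. Thus $\bar\sigma\bar w\in\gr U$.
\end{proof}

\subsection{An existence theorem.} Let $\sL$ be a set of subspaces of $V$ which contains $0$ and $V$ and is stable under sums and intersections. For a transversal filtration $F$ with steps in $\sL$, let $\sL_F$ be the set of graded subspaces $S\subset\gr_FV$ which are stable under all the $\bar\sigma_\ep$ and satisfy $\tilde S^a\in\sL$ for all $a$.

\begin{thm}\label{exist} Let $d:\sL\to\La$ be supermodular, with $d(0)=0$. Assume that $d(A)\leq0$ for every $A\in\sL$ defined over $E_t$. Then there is a transversal filtration $F$ with steps in $\sL$ such that
\begin{enumerate}
\item consecutive breaks of $F$ differ by at most $p^{-t-1}$,
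\item $d_F(S)\leq0$ for every $S\in\sL_F$.
\end{enumerate}\end{thm}

No boundedness is assumed on $d$, and $\La$ need not be archimedean. We need an elementary modification of filtrations.

\begin{lemma}\label{modif} Let $F$ be transversal with steps in $\sL$, and let $S\in\sL_F$. For $\eta>0$ smaller than the gaps between the breaks of $F$, let $F'$ be the filtration obtained by moving each $S^a$ to degree $a+\eta$:
$$F'^{\geq a+\eta}=\tilde S^a,\qquad F'^{\geq a}=F^{\geq a}\qquad(a\text{ a break of }F).$$
If $\eta$ is small enough, $F'$ is transversal. The elements of $\sL_{F'}$ are then the subspaces $S_1\oplus S_2/S$ of $\gr_{F'}V=S\oplus(\gr_FV)/S$, with $S_1\subset S\subset S_2$ in $\sL_F$, and
\begin{equation}\label{dmod}d_{F'}(S_1\oplus S_2/S)=d_F(S_1)+d_F(S_2)-d_F(S).\end{equation}
\end{lemma}

\begin{proof} Choose a basis $(e_j)$ adapted to the $F^{\geq a}$ and the $\tilde S^a$. Let $J$ be the set of indices belonging to $S$. Passing to $F'$ adds $\eta$ to $a_j$ for $j\in J$. The basis is defined over some $E_s$. So only the finitely many $\ep\in p^{-s}\N\cap[0,1[$ occur in \eqref{matrix}, whatever $\sigma$ is. For small $\eta$, the strict inequalities in \eqref{matrix} thus remain strict.

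Consider a non-zero entry with $a_j-a_l=\ep$. The case $j\in J$, $l\notin J$ does not occur, since $S$ is stable. If $j\notin J$ and $l\in J$, the equality becomes a strict inequality. In the two other cases it is unchanged. Hence $F'$ is transversal, and the new operators are the direct sums of those induced on $S$ and on $(\gr_FV)/S$. These two summands occupy disjoint sets of degrees. The other assertions follow.
\end{proof}

\begin{proof}[Proof of \ref{exist}] Order filtrations by inclusion of their steps of the same index. Note that $d_F(\gr_FV)=d(V)$. Call $F$ {\it good} if it is transversal, with steps in $\sL$ and breaks $\geq0$, and if
$$d_F(S)<d(V)\quad\text{for all $S\in\sL_F$ with }\gr^0_FV\subset S\neq\gr_FV.$$
The filtration with the single break $0$ is good.

\smallskip{\it Step 1: a good filtration satisfies (1).} Let $a>0$ be a break. The subspace $S=\bigoplus_{b<a}\gr^b_FV$ belongs to $\sL_F$, and $d_F(S)=d(V)-d(F^{\geq a})$. Hence $d(F^{\geq a})>0$, and $F^{\geq a}$ is not defined over $E_t$. By \ref{taylor} (2) and transversality, there is a break in $[a-p^{-t-1},a[$. In particular, all breaks lie in $[0,(n-1)p^{-t-1}]$.

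\smallskip{\it Step 2: a maximal good filtration satisfies (2).} Otherwise, choose $S\in\sL_F$ minimal with $d_F(S)>0$. Let $F'>F$ be as in \ref{modif}. Assume that $S_1\oplus S_2/S\in\sL_{F'}$ contains $\gr^0_{F'}V$. Then $S_2\supset\gr^0_FV$. So $d_F(S_2)\leq d(V)$, with equality only if $S_2=\gr_FV$. Also $d_F(S_1)\leq d_F(S)$, with equality only if $S_1=S$. By \eqref{dmod}, $F'$ is good, a contradiction.

\smallskip{\it Step 3: a non-empty chain $(F_\iota)$ of good filtrations has a good upper bound.} By step 1, the formula
$$F^{\geq a}=\bigcap_{a'<a}\bigcup_\iota F_\iota^{\geq a'}$$
defines a filtration, which is the least upper bound of the chain. It is transversal. Its steps are in $\sL$, because each union and each intersection above is equal to one of its terms.

Assume that $F$ is not good. Choose $S\in\sL_F$ maximal subject to $\gr^0_FV\subset S\neq\gr_FV$ and $d_F(S)\geq d(V)$. Then
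\begin{equation}\label{above}d_F(S_2)\leq d_F(S)\quad\text{for all $S_2\in\sL_F$ containing $S$.}\end{equation}
Apply \ref{modif} to $S$, and then subtract $\eta$ from all degrees. We get a transversal filtration $F'<F$, in which $S$ keeps its degrees while those of $(\gr_FV)/S$ are lowered by $\eta$. For small $\eta$, the breaks of $F'$ are $\geq0$. We show that $F_\iota\leq F'$ for all $\iota$, which contradicts the definition of $F$.

Let $c$ be the least real number such that $F_\iota^{\geq a+c}\subset F'^{\geq a}$ for all $a$, and suppose that $c>0$. The identity of $V$ induces maps $\gr^{a+c}_{F_\iota}V\to\gr^a_{F'}V$. Their sum $\phi$ commutes with the $\bar\sigma_\ep$, and it is non-zero by minimality of $c$. Its kernel $Z$ and its image $I$ satisfy
$$\tilde Z^{a+c}=F_\iota^{\geq a+c}\cap F'^{>a},\qquad\tilde I^a=F_\iota^{\geq a+c}+F'^{>a}.$$
Hence $Z\in\sL_{F_\iota}$ and $I\in\sL_{F'}$. Summing the supermodular inequalities over $a$, we get
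\begin{equation}\label{contra}d(V)-d_{F_\iota}(Z)\leq d_{F'}(I).\end{equation}

Since $\gr^{-c}_{F'}V=0$, the kernel $Z$ contains $\gr^0_{F_\iota}V$. As $F_\iota$ is good, the left-hand side of \eqref{contra} is positive. On the other hand, if $a$ is a break of $F$, then $F_\iota^{\geq a+c}\subset F^{>a}\subset F'^{>a}$, so $I^a=0$. Thus $I$ lies in the summand $(\gr_FV)/S$. By \eqref{dmod} and \eqref{above}, $d_{F'}(I)\leq0$. This contradicts \eqref{contra}, so $c\leq0$, as required.

\smallskip By Zorn's lemma there is a maximal good filtration, and steps 1 and 2 apply to it.
\end{proof}

\section{Newton polygons of associated objects.}

\subsection{The main inequality.} We return to the category $\sC$ and the homomorphism $\delta$. Theorem A is the case $t_1=\dots=t_m=t$ of the following statement.

\begin{thm}\label{main} Let $t_1,\dots,t_m\in\N$. Assume that every weight $\chi$ of $R$ satisfies
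\begin{equation}\label{height}\sum_ip^{-t_i-1}\sum_{j<l}|\chi_{ij}-\chi_{il}|<1.\end{equation}
Then $\nu(R(M))\preceq R(\nu)$, where $\nu=(\nu_{t_1}(M_1),\dots,\nu_{t_m}(M_m))$.
\end{thm}

\begin{proof} Write $\nu_i=\nu_{t_i}(M_i)$. The sum of the weights of $R$ is the character $\det R$, which is a product of powers of the $\det V_i$. Hence both families have sum $\deg R(M)$. It remains to prove that
$$\deg W\leq P_{R(\nu)}(r)$$
for every strict subobject $W\subset R(M)$ of rank $r>0$. If this holds for $R'\subset R$ and for $R/R'$, it holds for $R$: consider $W\cap R'(M)$ and the image of $W$ in $(R/R')(M)$. So we may assume that $R$ is simple, with highest weight $\la$.

\smallskip Choose $\Omega$, $E$ and $X$ as in \ref{frame}. By \eqref{level}, $A\mapsto(X\cdot A_\Omega)\cap E_\infty^{n_i}$ identifies $\sL_\infty(M_i)$ with a lattice of subspaces of $E_\infty^{n_i}$. Its elements defined over $E_{t_i}$ are those of $\sL_{t_i}(M_i)$. In the same way, $W$ becomes a subspace of $R_{E_\infty}$ defined over $E$. Graded spaces and Kempf filtrations may be computed either over $k$ or over $E_\infty$, since the results correspond under $X$ over the perfect field $\Omega$.

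\smallskip On $\sL_\infty(M_i)$, consider the function
$$d(A)=\deg A-P_{\nu_i}(\dim A).$$
It is supermodular because $P_{\nu_i}$ is concave. It is $\leq0$ on $\sL_{t_i}(M_i)$ by \eqref{polygon}. Let $F_i$ be a filtration given by \ref{exist}. For $S\in\sL_{F_i}$ we get
\begin{equation}\label{Sbound}\deg_{F_i}(S)\leq\sum_a\big(P_{\nu_i}(\dim\tilde S^a)-P_{\nu_i}(\dim F_i^{>a})\big)\leq P_{\nu_i}(\dim S),\end{equation}
since the middle term is a sum of $\dim S$ entries of $\nu_i$ with distinct indices.

\smallskip Let $a=(a_{ij})$ be the breaks of the $F_i$, with multiplicities and in decreasing order. The weights of $R$ lie between the lowest weight $w_0\la$ and $\la$. So the filtration of $R$ has width $\langle\la-w_0\la,a\rangle$. The $i$-th component of $\la-w_0\la$ is a sum of $\sum_{j<l}(\la_{ij}-\la_{il})$ simple roots of $GL_{n_i}$. Each of them takes a value $\leq p^{-t_i-1}$ on $a$, by \ref{exist} (1). By \eqref{height}, the width is $<1$.

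\smallskip By \ref{invariance}, every $\bar\sigma$ preserves $\gr_FW$. It therefore preserves the Kempf filtration $K$ of the Pl\"ucker vector of $\gr_FW$. The steps of $K_i$ are graded, so they are stable under the homogeneous components $\bar\sigma_\ep$ of $\bar\sigma$. By \ref{ineq} (1), they belong to $\sL_{F_i}$. They thus satisfy \eqref{Sbound}, and \ref{ineq} (2) gives the result.
\end{proof}

No condition on the ranks is needed when one of two factors is twisted indefinitely.

\begin{prop}\label{onefactor} For $R=V_1\otimes V_2$, one has
$$\nu(M_1\otimes M_2)\preceq R(\nu(M_1),\nu_\infty(M_2)).$$
In particular, the tensor product of a semistable object and a strongly semistable object is semistable.
\end{prop}

\begin{proof} In the preceding proof, take $t_1=0$ and let $F_2$ be trivial. Identify $R_{E_\infty}$ with the sum of $n_2$ copies of $E_\infty^{n_1}$. Both the filtration and the $\sigma_\ep$ are then given componentwise. By \ref{taylor} (1), $\gr_FW$ is stable under each $\bar\sigma_\ep\otimes id$, hence under $\bar\sigma\otimes id$. So the steps of $K_1$ satisfy \eqref{Sbound}. A step $S$ of $K_2$ lies in $\sL_\infty(M_2)$, so $\deg S\leq P_{\nu_\infty(M_2)}(\dim S)$. We conclude by \ref{ineq} (2).
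\end{proof}

\begin{cor}\label{compat}\begin{enumerate}
\item If $\hgt R<p$, the slope filtration of $R(M)$ is the one induced by the slope filtrations of the $M_i$.
\item For any $R$, the families $\nu_\infty(R(M))$ and $R(\nu_\infty(M_1),\dots,\nu_\infty(M_m))$ coincide up to order.
\end{enumerate}\end{cor}

\begin{proof} (1) By \ref{graded}, the piece of degree $\la$ of the induced filtration is associated with the family of semistable objects $(\gr^aM_i)_{i,a}$. The corresponding representation has height $\leq\hgt R$, and all its weights take the value $\la$ on the breaks. By \ref{main}, this piece is zero or semistable of slope $\la$. This characterizes the slope filtration \cite[4.2.2]{A}.

(2) Apply the same argument to $M^{(t)}$ for $t\gg0$. The graded pieces are strongly semistable by \ref{stab}, so \ref{main} applies to them with arbitrarily large twists.
\end{proof}

\begin{rem} The difficulty dealt with in section \ref{s3} is specific to characteristic $p$. In characteristic zero, one takes $S=\un$ in \ref{steinberg}, and the ring $B$ is reduced by Cartier's theorem. Kempf filtrations then consist of strict subobjects, and \ref{ineq} with $F$ trivial gives the inequality for every $R$. This is the argument of \cite{RR} in categorical form.
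\end{rem}

\subsection{$\otimes$-multiplicative slope filtrations.}

\begin{lemma}\label{converse} If $N^{\otimes h}$ is semistable for some $h\geq p^t$, then $N^{(t)}$ is semistable.
\end{lemma}

\begin{proof} Put $q=p^t$. Slopes add under tensor products. A destabilizing subobject of $N^{\otimes q}$, tensored with $N^{\otimes(h-q)}$, would thus destabilize $N^{\otimes h}$. So $N^{\otimes q}$ is semistable. Now $\Gamma^qN$ is a subobject of $N^{\otimes q}$, and $N^{(t)}$ is a quotient of $\Gamma^qN$. All three have slope $q\mu(N)$, as one sees on determinants. Hence all three are semistable.
\end{proof}

\begin{proof}[Proof of theorem B] Assume that the first twist preserves semistability for $\delta$. Then semistable objects are strongly semistable, and the filtration is $\otimes$-multiplicative by \ref{main} with large $t_i$.

Conversely, consider a $\otimes$-multiplicative slope filtration. Objects of rank one are semistable, so the degree restricts to a non-decreasing homomorphism $\delta$ on $\Pic\sC$. Let $N$ be semistable of rank $n$. Then $N^{\otimes n}$ is semistable of slope $\deg N$, and $\det N$ is both a subobject and a quotient of it. Hence $\deg N=\delta(\det N)$. Both sides are additive, so this holds for every $N$. Thus the filtration is the determinantal one attached to $\delta$. By \ref{converse}, the first twist preserves semistability.
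\end{proof}

In rank two, \ref{main} and \ref{converse} are converse to each other.

\begin{cor} Let $N$ have rank $2$, and let $p^t\leq h<p^{t+1}$. Then $N^{\otimes h}$ is semistable if and only if $N^{(t)}$ is semistable.\qed
\end{cor}

\section{Optimality.}

In this section, $k_0$ is algebraically closed and $q=p^{t+1}$. Our examples are categories of representations of non-reduced group schemes. They are abelian, so every homomorphism $\delta$ is non-decreasing.

\subsection{The bound $p^{t+1}$.}

\begin{prop}\label{sharp} Assume that $\sum_i(\min(n_i,p)-1)\geq p^{t+1}$. Then there is a tannakian category over $k_0$, with a determinantal slope filtration and objects $M_i$ of ranks $n_i$, such that all $M_i^{(t)}$ are semistable and $\bigotimes M_i$ is not.
\end{prop}

\begin{proof} Let $H=\alpha_q\rtimes\mathbb G_m$ act on the algebra $A=k_0[x]/(x^q)$ by $x\mapsto z^2x+c$, where $c^q=0$. Define the degree of a representation of $H$ as the sum of its $\mathbb G_m$-weights. For $n\leq p$, let $Q_n$ be the span of $1,x,\dots,x^{n-1}$, tensored with the character $z^{1-n}$. It has degree $0$.

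A subobject of $Q_n^{(t)}$ is spanned by some of the weight vectors $e_j=(x^j)^{(t)}$. The coefficient of $e_{j-1}$ in the transform of $e_j$ by $\alpha_q$ is $jc^{p^t}$, which is non-zero for $0<j<p$. So the subobjects are spanned by initial segments $e_0,\dots,e_j$, and have degree $\leq0$. Thus $Q_n^{(t)}$ is semistable.

Put $n'_i=\min(n_i,p)$ and $h=\sum(n'_i-1)\geq q$. Multiplication gives a surjection $\bigotimes Q_{n'_i}\to A\otimes z^{-h}$. Its source has slope $0$ and its target has slope $q-1-h<0$. Hence $\bigotimes Q_{n'_i}$ is not semistable. Take $M_i=Q_{n'_i}\oplus\un^{\oplus(n_i-n'_i)}$.
\end{proof}

\begin{cor}\label{exact} Assume either that all $n_i\leq p$, or that $t=0$ and at least two $n_i$ exceed $1$. Then the following are equivalent:
\begin{enumerate}
\item $\sum(n_i-1)<p^{t+1}$,
\item for every determinantal slope filtration on a quasi-tannakian category of characteristic $p$, and all objects $M_i$ of ranks $n_i$ with $M_i^{(t)}$ semistable, $\bigotimes M_i$ is semistable.
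\end{enumerate}\end{cor}

\begin{proof} $(1)\Rightarrow(2)$ is theorem A. In both cases considered, the negation of (1) implies the hypothesis of \ref{sharp}.
\end{proof}

\subsection{Two factors.} For large $t$, these examples have many factors. One might hope that a bounded number of twists suffices for two factors. It does not.

\begin{prop}\label{two} For every $t$, there is a tannakian category over $k_0$, with a determinantal slope filtration and an object $N$ of rank $p^{q(q-1)/2}$, such that $N^{(t)}$ is simple and $N\otimes N$ is not semistable.
\end{prop}

\begin{proof} Let $T$ be the diagonal torus of $SL_q$, and let $H$ be its inverse image under the $(t+1)$-th power of Frobenius. Let $N$ be the Steinberg module of highest weight $\la=(p-1)(q-1,\dots,1,0)$. It is self-dual, its character is the Weyl character of $\la$, and it is simple under the first Frobenius kernel \cite[II.3.15, II.3.18]{J}. Hence $N^{(t)}$ is a simple representation of $H$.

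Adding $p-1$ boxes to each of the $q$ rows of $\la$ adds a horizontal strip. By Pieri's rule, the Weyl character of $q\theta$, where $\theta=(p-1,0,\dots,0)$, therefore occurs in the character of $N\otimes N^\vee\cong N\otimes N$. So the simple module $L(q\theta)=L(\theta)^{(t+1)}$ is a composition factor of $N\otimes N$. The group $H$ acts on it through a torus. Thus $N\otimes N$ has an $H$-subquotient of rank one and of $T$-weight $q\theta$.

Choose a cocharacter $y$ of $T$ with $\langle\theta,y\rangle\neq0$. The sum of the $y$-weights and its opposite are two determinantal degree functions on representations of $H$. Both vanish on $N\otimes N$. If $N\otimes N$ were semistable for both, all its subobjects, hence all its subquotients, would have degree $0$. This is not the case.
\end{proof}

\begin{rem} Consider the least $t$ such that $M_1\otimes M_2$ is semistable whenever $M_1^{(t)}$ and $M_2^{(t)}$ are semistable of rank at most $n$. By theorem A and \ref{two}, it lies between $\frac12\log_p\log_pn-O(1)$ and $\log_p(2n-2)$. We do not know its order of growth.
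\end{rem}

\end{document}
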